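\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{theoNonNum}{Theorem}
\theoremstyle{definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{rmq}[theo]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ochi}{\overline{\chi}}

\begin{document}

\title{Jacquet--Langlands correspondence and distinction:\\
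an elementary proof for cuspidal representations of level $0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Résumé:} Nous donnons une démonstration courte d'un théorème de Coniglio-Guilloton:
pour une extension quadratique modérée $\K/\F$ de corps locaux non archimédiens, la
correspondance de Jacquet--Langlands préserve la distinction des cuspidales de niveau $0$ de
$\GL_n(\K)$. Un seul calcul, valable pour toutes les formes intérieures, fournit aussi les
critères explicites et la multiplicité un. Il repose sur la formule des caractères de Green et
sur la formule du $q$-binôme.

\medskip
\textbf{Abstract:} We give a short proof of a theorem of Coniglio-Guilloton: for a tame quadratic
extension $\K/\F$ of non-archimedean local fields, the Jacquet--Langlands correspondence preserves
distinction of level $0$ cuspidal representations of $\GL_n(\K)$. A single computation, valid for
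all inner forms, also gives the explicit criteria and multiplicity one. It rests on Green's
character formula and the $q$-binomial theorem.

\section*{Introduction.}

Throughout, $\K/\F$ is a separable, tamely ramified quadratic extension of non-archimedean local
fields, with non-trivial automorphism $\sigma$. The characteristic of $\F$ is arbitrary, and the
residual characteristic may be $2$ if $\K/\F$ is unramified. Let $n=md\geq 2$ and let $\D$ be a
central division $\F$-algebra of index $d$. Write
${\rm M}_m(\D)\otimes_\F\K\simeq{\rm M}_\mu(\Delta)$, where $\Delta$ is a central division
$\K$-algebra, and put $H=\GL_m(\D)$ and $G=\GL_\mu(\Delta)$. A smooth complex representation $\pi$
of $G$ is \emph{$H$-distinguished} if $\Hom_H(\pi,\C)\neq0$. The Jacquet--Langlands correspondence
is characterized as follows.

\begin{theoNonNum}[\cite{DKV}, \cite{Bad}]
There is exactly one bijection $JL$ from the discrete series of $\GL_n(\K)$ to that of $G$ such
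that the characters of $\rho$ and $JL(\rho)$ agree, up to the sign $(-1)^{n-\mu}$, on regular
elliptic elements with the same characteristic polynomial.
\end{theoNonNum}

For $n=2$, the compatibility of $JL$ with distinction is due to Hakim \cite{Hakim} and Prasad
\cite{P92}. Hakim and Murnaghan \cite{HM1} studied the distinction of tame cuspidal representations
of $\GL_n(\K)$. Coniglio-Guilloton \cite{Con} proved the compatibility for all $n$ and all cuspidal
representations of level $0$, with explicit criteria. Her proof has four cases, according to the
ramification of $\K/\F$ and the parity of $d$, and determines an embedding of Bruhat--Tits
buildings in each. It uses the fixed point theorem of \cite{PY}, a result of \cite{HM2} on double
cosets, Lusztig's formula for finite symmetric spaces \cite{Lus}, and finite field results from
\cite{P99} and \cite{HM1}. Later, Beuzart-Plessis \cite{BP} proved the compatibility for the whole
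discrete series in characteristic $0$, by a local trace formula. For $\D=\F$ and odd residual
characteristic, Sécherre \cite{Sec} extended the criteria to all cuspidal representations by
reducing to level $0$.

Our purpose is to prove the results of \cite{Con} without these tools. We quote two results of
representation theory: Green's formula for cuspidal characters, and the description of $JL$ in
level $0$ by Silberger and Zink, which is also the starting point of \cite{Con}.

Here is the method. As in \cite{Con}, we use Mackey theory and cuspidality to pass to the residue
field, but we do not list double cosets. We write $G/H$ as $\{x: x\sigma(x)=1\}$ and reduce this
equation modulo the radical of a maximal order. The result is the set $Y$ of (semi)linear maps $y$
of a finite vector space with $y^2=c$. The algebra $\D$ determines the scalar $c$, but we never need
its value. In the ramified case a uniformizer of $\K$ acts by $y\mapsto-y$. So everything follows
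from the traces of $y\mapsto\pm y$ on one multiplicity space. Green's formula expresses these
traces by sums over unipotent elements. Cuspidality kills all but the two extreme terms in the
$q$-binomial expansion of these sums.

Section~\ref{sec:prelim} fixes the notation, Section~\ref{sec:red} carries out the reduction, and
Section~\ref{sec:finite} computes the traces. To state the result, let $l$ be the residue field of
the unramified extension $\K_n/\K$ of degree $n$, and $l_0$ its subfield of index $2$ when there is
one. If $\K/\F$ is ramified and $n$ is even, choose a uniformizer $\varpi_\K$ with
$\varpi_\K^2\in\F$, and $\eta\in l\setminus l_0$ with $\eta^2\in l_0$. In Section~\ref{sec:cond} we
obtain:

\begin{theoNonNum}
Let $\rho$ be a cuspidal representation of level $0$ of $\GL_n(\K)$, attached to the tame character
$\chi$ of $\K_n^\times$, and let $\ochi$ be the character of $l^\times$ given by $\chi$. Then
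$\dim\Hom_H(JL(\rho),\C)\leq1$, with equality exactly in the following two cases.
\begin{itemize}
\item[$\ast$] $\K/\F$ is unramified, $n$ is odd, $\chi|_{\F^\times}=1$ and
$\ochi|_{l_0^\times}=1$.
\item[$\ast$] $\K/\F$ is ramified, $n$ is even, $\chi|_{\F^\times}=1$, $\ochi|_{l_0^\times}=1$ and
$\chi(\varpi_\K)\ochi(\eta)=-1$.
\end{itemize}
\end{theoNonNum}

\noindent\textbf{Remark:} The finite multiplicities that occur are known. See \cite{Gow} and
\cite{P99} for the Galois case, and \cite{HM1}, \cite{Con} and \cite{P20} for the linear and twisted
linear cases. The sign in the ramified case is found in \cite{HM1} and \cite{Con}. What we offer is
a direct and uniform derivation. Reducing such multiplicities to sums of Green functions is the
method of Lusztig \cite{Lus}. Green's formula was combined with $q$-identities, for degenerate
Whittaker models, by Prasad \cite{P00} and by Gorodetsky and Hazan \cite{GH}. Applying the
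$q$-binomial theorem to the fixed subspaces of a unipotent element is a standard device in the Hall
algebra \cite[\S4.9]{GR}.

\medskip
The conditions above do not mention $\D$. In Section~\ref{sec:concl} we match them with those of
\cite{Con} and deduce:

\begin{theoNonNum}
For $\rho$ cuspidal of level $0$, the $\GL_n(\F)$-distinction of $\rho$ is equivalent to the
$\GL_m(\D)$-distinction of $JL(\rho)$.
\end{theoNonNum}

\section{Notation and preliminary results.}\label{sec:prelim}

\begin{nota}
For a local field or division algebra, $\OO$, $\varpi$ and $k$, with a subscript, denote the ring
of integers, a uniformizer and the residue field. We take $\varpi_\K=\varpi_\F$ if $\K/\F$ is
unramified. If $\K/\F$ is ramified, the residual characteristic $p$ is odd and we take
$\varpi_\K^2=\varpi_\F$. In both cases there is $e\in\OO_\K$ with $e+\sigma(e)=1$.

Let $A={\rm M}_m(\D)$ and $B=A\otimes_\F\K$. Then $\sigma$ acts on $B$ with fixed ring $A$, and
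$H=A^\times$, $G=B^\times$. Extending scalars to $\K$ doubles the Hasse invariant, so $\Delta$ has
index $d/\gcd(d,2)$ and $\mu=m\gcd(d,2)$. In particular
\begin{equation}\label{eq:parity}
\mu\equiv n \pmod 2 .
\end{equation}
We put $k=k_\Delta$ and embed it in $l$ over $k_\K$, so that $[l:k]=\mu$. The symbol $[P]$ is $1$
if the statement $P$ holds and $0$ otherwise.
\end{nota}

\begin{nota}
View $B$ as the endomorphism ring of the right vector space $\Delta^\mu$. We use the following
standard facts \cite{Reiner}. The maximal orders of $B$ are the rings
$\fA=\End_{\OO_\Delta}(\Lambda)$, for $\Lambda$ a lattice, and they are all conjugate. The radical
of $\fA$ is $\fP=\{b: b\Lambda\subseteq\Lambda\varpi_\Delta\}$, and every two-sided fractional
ideal is a power of $\fP$. Reduction, written $b\mapsto\bar b$, identifies $\fA/\fP$ with
$\End_k(V)$, where $V=\Lambda/\Lambda\varpi_\Delta$ has dimension $\mu$. We put $U=\fA^\times$,
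$U^1=1+\fP$ and $J=\K^\times U=\langle\varpi_\K\rangle\times U$.
\end{nota}

\begin{nota}
For a subspace $0\neq W\subsetneq V$, let $N_W=1+\Hom(V/W,W)$ be the unipotent radical of its
stabilizer. A cuspidal representation of $\GL(V)$ has no non-zero $N_W$-invariant vector or linear
form. For a unipotent automorphism $u$ of a non-zero vector space over a field with $q$ elements,
put
\[
\nu(u)=\dim\ker(u-1)\geq1,\qquad Q_q(u)=\prod_{i=1}^{\nu(u)-1}(1-q^i).
\]
\end{nota}

The next result holds for any extension $l/k$ of finite fields, of any degree $\mu$. It is
\cite[Theorem 14]{Green}, in the form given in \cite[Theorem 2]{P00}.

\begin{theo}[Green]\label{th:Green}
Let $\theta$ be a character of $l^\times$ with $\mu$ distinct conjugates under $\Gal(l/k)$. The
character of the associated cuspidal representation $\gamma_\theta$ of $\GL_k(l)$ vanishes at $g$
unless the semisimple part of $g$ is conjugate to an element of $l^\times$. For $t\in l^\times$ and
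$u\in\GL_{k(t)}(l)$ unipotent,
\[
\tr\gamma_\theta(tu)=(-1)^{\mu-1}\,Q_{|k(t)|}(u)\sum_{t'}\theta(t'),
\]
where $t'$ runs over the distinct conjugates of $t$ over $k$, and $\nu(u)$ is computed over $k(t)$.
\end{theo}

\begin{nota}
Let $\chi$ be a tame character of $\K_n^\times$ with $n$ distinct conjugates under
$\Gal(\K_n/\K)$. Then $\ochi$ has $n$ distinct conjugates over $k_\K$, and so $\ochi\neq1$ since
$n\geq2$. Identify $V$ with $l$ as a $k$-space and let $\gamma=\gamma_{\ochi}$. Let $\pi_0$ be the
representation of $J$ on which $U$ acts through $\gamma$ and $\K^\times$ acts by $\chi$. Put
\[
\pi=\pi_\chi=\text{c-Ind}_J^G\,\pi_0 .
\]
Conjugating by $G$, we may use any maximal order $\fA$ in this construction. When $\D=\F$ we write
$\rho_\chi$ for $\pi_\chi$.
\end{nota}

\begin{theo}[Silberger--Zink, {\cite{SZ1} and \cite[Examples 0.10]{SZ2}}]\label{th:SZ}
The cuspidal representations of level $0$ of $\GL_n(\K)$ are the $\rho_\chi$, and
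$JL(\rho_\chi)\simeq\pi_\chi$.
\end{theo}

\begin{rmq}\label{rem:descent}
Let $\tau\neq1$ be an involution of a finite field $\kappa$, and let $c\in\kappa^\times$ be fixed
by $\tau$. The $\tau$-semilinear maps $y$ of $\kappa^a$ with $y^2=c$ form one conjugacy class under
$\GL_a(\kappa)$, with centralizer $\GL_a(\kappa^\tau)$. Indeed $c=z\tau(z)$ for some $z\in\kappa$,
and by Galois descent the semilinear involutions $z^{-1}y$ correspond to the
$\kappa^\tau$-structures on $\kappa^a$.
\end{rmq}

\section{Reduction to the residue field.}\label{sec:red}

\begin{lem}\label{lem:two}
Let $\fA'\neq\fA$ be a maximal order, with radical $\fP'$. There is a subspace
$0\neq W\subsetneq V$, stable under $\fA\cap\fA'$, such that every element of $\Hom(V/W,W)$ lifts
to $\fA\cap\fP'$.
\end{lem}

\begin{proof}
By the theory of elementary divisors, $\Lambda$ has a basis $(v_i)$ such that $\fA'$ is the order
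of a lattice $\Lambda'=\bigoplus v_i\varpi_\Delta^{a_i}\OO_\Delta$. We may assume $\min a_i=0$.
Some $a_i$ is positive, since $\fA'\neq\fA$. Let $W$ be the image of $\Lambda'$ in $V$. An element
of $\Hom(V/W,W)$ lifts to a map $b:\Lambda\to\Lambda'$ which kills the $v_i$ with $a_i=0$. Then
$b\Lambda'\subseteq\Lambda'\varpi_\Delta$, so $b\in\fA\cap\fP'$.
\end{proof}

\begin{lem}\label{lem:stable}
If $\K/\F$ is ramified or $n$ is odd, there is a $\sigma$-stable maximal order $\fA$. In the
ramified case it can be chosen so that $\sigma$ acts trivially on the centre $k$ of $\fA/\fP$.
\end{lem}

\begin{proof}
Embed in $A$ the unramified extension $\F_n/\F$ of degree $n$. By hypothesis
$\LL=\F_n\otimes_\F\K$ is a field. It is $\sigma$-stable and unramified of degree $n$ over $\K$.
Choose a maximal order $\fA\supseteq\OO_\LL$. Then $k_\LL$ acts on $V$, and
$|V|=|k_\K|^n=|k_\LL|$, so $V$ is a line over $k_\LL$. As $\OO_\LL\subseteq\fA\cap\sigma(\fA)$,
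Lemma~\ref{lem:two} forces $\sigma(\fA)=\fA$. Moreover $k\subseteq\End_{k_\LL}(V)=k_\LL$. If
$\K/\F$ is ramified, so is $\LL/\F_n$, and $\sigma$ acts trivially on $k_\LL$.
\end{proof}

Let $G$ act on $X=\{x\in G: x\sigma(x)=1\}$ by $g*x=gx\sigma(g)^{-1}$. The stabilizer of $1$ is
$H$, and the action is transitive by the usual proof of Hilbert's Theorem 90. Indeed, for $x\in X$
and $z\in\K^\times$, the element $g=z+\sigma(z)x$ satisfies $x\sigma(g)=g$, and it is invertible
for all but finitely many of the infinitely many values of $z/\sigma(z)$. Thus $X\simeq G/H$.

\begin{lem}\label{lem:support}
The space $\Hom_H(\pi,\C)$ is isomorphic to the space of functions $\Phi:X\to\pi_0^\vee$ such that
$\Phi(j*x)=\pi_0^\vee(j)\Phi(x)$ for all $j\in J$. Such a function vanishes at $x$ unless
$x\sigma(\fA)x^{-1}=\fA$. In particular $\Hom_H(\pi,\C)=0$ if no maximal order is $\sigma$-stable.
\end{lem}

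\begin{proof}
We have $\pi=\C[G]\otimes_{\C[J]}\pi_0$. To an $H$-invariant form $\lambda$ attach the function
given by $\Phi(g*1)(v)=\lambda(g^{-1}\otimes v)$. This is the required isomorphism.

For $x\in X$, the map $\sigma_x(b)=x\sigma(b)x^{-1}$ is a ring automorphism of $B$ of order $2$,
and the stabilizer of $x$ is $G^{\sigma_x}$. Suppose that $\fA'=\sigma_x(\fA)$ differs from $\fA$,
and take $W$ as in Lemma~\ref{lem:two}. Lift any element of $\Hom(V/W,W)$ to $b\in\fA\cap\fP'$.
Then $\sigma_x(b)\in\fP$, so
\[
h=1+b+\sigma_x(b)
\]
lies in $U$, is fixed by $\sigma_x$, and reduces to $1+\bar b$. Hence $\Phi(x)$ is
$N_W$-invariant, and it is zero by cuspidality.

Finally, if $x=g*1$ and $\sigma_x(\fA)=\fA$, then $g^{-1}\fA g$ is $\sigma$-stable.
\end{proof}

\begin{nota}\label{not:Y}
Suppose that there is a $\sigma$-stable maximal order, and take $\fA$ to be one. In the ramified
case choose it as in Lemma~\ref{lem:stable}. Let $\tau$ be the automorphism induced by $\sigma$ on
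the centre $k$ of $\fA/\fP$. It is trivial if $\K/\F$ is ramified. Otherwise it has order $2$,
being non-trivial on $k_\K$.

By the Skolem--Noether theorem there is a $\tau$-semilinear bijection $w$ of $V$ such that
$\overline{\sigma(b)}=w\bar bw^{-1}$ for $b\in\fA$. Then $c=w^2$ is a scalar in $k^\times$, fixed
by $\tau$. Put
\begin{align*}
Y&=\{y:V\to V \text{ $\tau$-semilinear} : y^2=c\},\\
M&=\{\Phi:Y\to\gamma^\vee : \Phi(gyg^{-1})=\gamma^\vee(g)\Phi(y)\text{ for all }g\in\GL(V)\}.
\end{align*}
For $\varepsilon=\pm1$, define an operator $s_\varepsilon$ on $M$ by
$s_\varepsilon\Phi(y)=\Phi(\varepsilon y)$.
\end{nota}

\begin{propo}\label{prop:red}
Let $\varepsilon=1$ if $\K/\F$ is unramified and $\varepsilon=-1$ otherwise. Then
\[
\Hom_H(\pi,\C)\simeq\{\Phi\in M: s_\varepsilon\Phi=\chi(\varpi_\K)^{-1}\Phi\}.
\]
\end{propo}

\begin{proof}
If $x\in X$ normalizes $\fA$, then $x\fA=\fP^i=\sigma(x)\fA$ for some $i$, and $x\sigma(x)=1$ gives
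$i=0$. So the functions of Lemma~\ref{lem:support} are the $J$-equivariant functions on
$X_0=X\cap U$. They are constant on $U^1$-orbits. For $x\in U$ we have
$(\bar xw)^2=\overline{x\sigma(x)}\,c$, so there is a map
\[
r:X_0\to Y,\qquad r(x)=\bar xw .
\]
It satisfies $r(g*x)=\bar g\,r(x)\,\bar g^{-1}$ for $g\in U$, and
$r(\varpi_\K*x)=\varepsilon\,r(x)$. It remains to show that $r$ induces a bijection
$U^1\backslash X_0\to Y$.

If $r(x)=r(x')$, then $g=e+\sigma(e)x'x^{-1}$ lies in $U^1$, and
$x'\sigma(g)=\sigma(e)x'+ex=gx$. So $x'=g*x$.

If $\K/\F$ is unramified, $r$ is onto because $Y$ is a single orbit (Remark~\ref{rem:descent}). If
$\K/\F$ is ramified, write $y\in Y$ as $\bar xw$ with $x\in U$. Then $z=x\sigma(x)$ lies in $U^1$,
and $\sigma(z)=x^{-1}zx$. Square roots exist and are unique in the pro-$p$ group $U^1$, since $p$
is odd. Hence $\sigma(z^{-1/2})=x^{-1}z^{-1/2}x$. It follows that $z^{-1/2}x$ lies in $X_0$, and
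its image under $r$ is $y$.
\end{proof}

\section{The computation over the residue field.}\label{sec:finite}

\subsection{Sums over unipotent elements.}

Write $(z;q)_\nu=\prod_{i=0}^{\nu-1}(1-zq^i)$. For $a\geq1$ and a function $f$ of the integer
$\nu$, put
\[
I_{a,q}(f)=\frac1{|\GL_a(q)|}\sum_{u\in\GL_a(q)\text{ unipotent}}Q_q(u)\,f(\nu(u)).
\]

\begin{lem}\label{lem:I}
For $z\in\C$ and $1\leq j\leq a$,
\[
\text{\rm(i)}\quad I_{a,q}\big((z;q)_\nu\big)=\frac{1-z^a}{q^a-1},\qquad\qquad
\text{\rm(ii)}\quad I_{a,q}\big((q^\nu;q)_j\big)=-[j=a]\,\frac{|\GL_a(q)|}{q^a-1}.
\]
\end{lem}

\begin{proof}
Write $I=I_{a,q}$. The Gaussian coefficient
$\binom{\nu}{j}_q=|\GL_j(q)|^{-1}\prod_{i=0}^{j-1}(q^\nu-q^i)$, taken at $\nu=\nu(u)$, counts the
subspaces $W$ of dimension $j$ that $u$ fixes pointwise. Let $0<j<a$. The unipotent elements fixing
a given $W$ pointwise form a union of cosets of $N_W$. By Theorem~\ref{th:Green}, applied to a
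faithful $\theta$, the function $\pm Q_q$ is the restriction of a cuspidal character, so its sum
over each such coset is zero. For $j=a$, only $u=1$ contributes, and it gives
$Q_q(1)/|\GL_a(q)|$. Thus
\begin{equation}\label{eq:binom}
I\left(\binom{\nu}{j}_{\!q}\right)=[j=a]\,\frac{(-1)^{a-1}q^{-a(a-1)/2}}{q^a-1}
\qquad(1\leq j\leq a).
\end{equation}

The $q$-binomial theorem $(z;q)_\nu=\sum_j(-z)^jq^{j(j-1)/2}\binom{\nu}{j}_q$ now gives
$I((z;q)_\nu)=I(1)-z^a/(q^a-1)$. The left side vanishes at $z=1$, because $\nu(u)\geq1$. This
proves (i).

As a polynomial in $q^\nu$, the function $(q^\nu;q)_j$ has degree $j$ and leading coefficient
$(-1)^jq^{j(j-1)/2}$, and it vanishes at $q^\nu=1$. It is therefore a linear combination of
$\binom{\nu}{1}_q,\dots,\binom{\nu}{j}_q$ whose last coefficient is
$(-1)^jq^{j(j-1)/2}|\GL_j(q)|$. So (ii) follows from \eqref{eq:binom}.
\end{proof}

\begin{lem}\label{lem:S}
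Let $\kappa$ be a field with $q$ elements, $\tau'$ an automorphism of $\kappa$ with
$\tau'^{\,2}=1$, and $c\in\kappa^\times$ fixed by $\tau'$. If $\tau'=1$, assume that $q$ is odd.
Put
\[
S=\frac1{|\GL_a(q)|}\sum_{(y,u)}Q_q(u),
\]
where $y$ runs over the $\tau'$-semilinear maps of $\kappa^a$ with $y^2=c$, and $u$ over the
unipotent elements of $\GL_a(\kappa)$ commuting with $y$. Let $R$ be the number of square roots of
$c$ in the field with $q^a$ elements. Then
\[
S=\frac{[a\text{ odd}]}{q^{a/2}-1}\quad\text{if }\tau'\neq1,\qquad\qquad
S=\frac{R}{q^a-1}-\frac{[a\text{ even}]}{q^{a/2}-1}\quad\text{if }\tau'=1.
\]
\end{lem}

\begin{proof}
A conjugacy class of maps $y$, with centralizer $Z$, contributes $|Z|^{-1}\sum_uQ_q(u)$, the sum
being over the unipotent elements of $Z$.
\begin{itemize}
\item[$\ast$] Suppose $\tau'\neq1$ and write $q=q_0^2$. There is one class, with $Z=\GL_a(q_0)$.
For $u\in Z$ we have $Q_q(u)=\frac12Q_{q_0}(u)\,(-1;q_0)_{\nu(u)}$. By Lemma~\ref{lem:I}(i),
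$S=\frac12(1-(-1)^a)/(q_0^a-1)$.

\item[$\ast$] Suppose $\tau'=1$ and $c$ is not a square in $\kappa$. If $a$ is odd, there is no $y$
and $R=0$. If $a=2b$, then $R=2$ and there is one class, with $Z=\GL_b(q^2)$. For $u\in Z$ we have
$Q_q(u)=Q_{q^2}(u)\,(q;q^2)_{\nu(u)}$, where on the right $\nu(u)$ is computed over the field
$\kappa[y]$. By Lemma~\ref{lem:I}(i),
\[
S=\frac{1-q^b}{q^{2b}-1}=\frac2{q^{2b}-1}-\frac1{q^b-1}.
\]

\item[$\ast$] Suppose $\tau'=1$ and $c$ is a square in $\kappa$, so that $R=2$. The classes are
indexed by the dimensions of the two eigenspaces. The two scalar classes contribute
$I_{a,q}(1)=1/(q^a-1)$ each. For any other class, $Z=\GL_i(q)\times\GL_j(q)$ with $i+j=a$, and we
order the factors so that $i\geq j\geq1$. Since
$Q_q(u_1\oplus u_2)=Q_q(u_1)\,(q^{\nu(u_1)};q)_{\nu(u_2)}$, this class contributes
\[
\frac1{|\GL_j(q)|}\sum_{u_2}I_{i,q}\big((q^\nu;q)_{\nu(u_2)}\big).
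\]
By Lemma~\ref{lem:I}(ii), a term vanishes unless $\nu(u_2)=i$, that is, unless $i=j$ and $u_2=1$.
So only the class with $i=j=a/2$ contributes, and it gives $-1/(q^{a/2}-1)$.\qedhere
\end{itemize}
\end{proof}

\subsection{The traces.}

We return to Notation~\ref{not:Y}.

\begin{propo}\label{prop:traces}
\begin{itemize}
\item[a)] If $\tau\neq1$, then $\dim M=[\,\mu\text{ is odd and }\ochi|_{l_0^\times}=1\,]$.
\item[b)] If $\tau=1$, then $\dim M=[\,\mu\text{ is even and }\ochi|_{l_0^\times}=1\,]$. When
$M\neq0$, the operator $s_{-1}$ is the scalar $-\ochi(\eta)$.
\end{itemize}
\end{propo}

\begin{proof}
Let $\varepsilon=1$ if $\tau\neq1$, and $\varepsilon=\pm1$ if $\tau=1$. Averaging over $\GL(V)$
projects the space of all functions $Y\to\gamma^\vee$ onto $M$. Hence
\[
\tr s_\varepsilon=\frac1{|\GL(V)|}\sum_{g\in\GL(V)}\tr\gamma(g)\cdot
\#\{y\in Y: ygy^{-1}=\varepsilon g\}.
\]
If $g=tu$ is the Jordan decomposition, the condition on $y$ means $yty^{-1}=\varepsilon t$ and
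$yu=uy$. Insert Green's formula, with $V=l$, and group the elements $g$ by the conjugacy class of
their semisimple part. This gives
\begin{equation}\label{eq:trace}
\tr s_\varepsilon=(-1)^{\mu-1}\sum_{t\in l^\times}\ochi(t)\,S_t,\qquad
S_t=\frac1{|\GL_{k(t)}(l)|}\sum_{(y,u)}Q_{|k(t)|}(u),
\end{equation}
where $y\in Y$ satisfies $yty^{-1}=\varepsilon t$, and $u\in\GL_{k(t)}(l)$ is unipotent and
commutes with $y$.

Such a $y$ is semilinear over $k(t)$, for an automorphism $\tau'$ which extends $\tau$ and sends
$t$ to $\varepsilon t$. If there is no such automorphism, $S_t=0$. If there is one, it is unique,
its square is $1$, and $S_t$ is the sum $S$ of Lemma~\ref{lem:S} for $\kappa=k(t)$ and
$a=[l:k(t)]$. Note that $q^a=|l|$ and that $R$ does not depend on $t$.
\begin{itemize}
\item[$\ast$] Suppose $\tau=1$ and $\varepsilon=1$. Then $\tau'=1$, and $a$ is even exactly when
$\mu$ is even and $t\in l_0$. So
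\[
S_t=\frac{R}{|l^\times|}-\frac{[\,\mu\text{ is even and }t\in l_0\,]}{|l_0^\times|},
\]
the last term being absent for odd $\mu$. The constant term contributes nothing to
\eqref{eq:trace}, because $\ochi\neq1$. This gives the value of $\dim M=\tr s_1$ in b).

\item[$\ast$] In the two other cases $\tau'\neq1$ whenever it exists, so $S_t=1/|l_0^\times|$ if
$\tau'$ exists and $a$ is odd, and $S_t=0$ otherwise. A finite field has at most one involution,
and this involution is non-trivial exactly on the subfields of odd index. So $S_t\neq0$ if and only
if $l$ has an involution $\iota$ with $\iota|_k=\tau$ and $\iota(t)=\varepsilon t$.

For $\tau\neq1$, this says that $\mu$ is odd and $t\in l_0^\times$, and \eqref{eq:trace} gives a).
For $\tau=1$ and $\varepsilon=-1$, it says that $\mu$ is even and $t\in\eta\,l_0^\times$. So for
even $\mu$, \eqref{eq:trace} gives $\tr s_{-1}=-\ochi(\eta)\,[\,\ochi|_{l_0^\times}=1\,]$. As
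$\dim M\leq1$, this completes b).\qedhere
\end{itemize}
\end{proof}

\section{Conditions of distinction.}\label{sec:cond}

In both cases below $l_0$ contains $k_\F$. So if $\ochi|_{l_0^\times}=1$, the condition
$\chi|_{\F^\times}=1$ is equivalent to $\chi(\varpi_\F)=1$.

\subsection{Case where the extension $\K/\F$ is unramified.}

\begin{theo}\label{th:unr}
The space $\Hom_H(\pi_\chi,\C)$ has dimension $1$ if $n$ is odd, $\chi|_{\F^\times}=1$ and
$\ochi|_{l_0^\times}=1$. Otherwise it is zero.
\end{theo}

\begin{proof}
If no maximal order is $\sigma$-stable, then $n$ is even by Lemma~\ref{lem:stable} and the space is
zero by Lemma~\ref{lem:support}. Otherwise, by Proposition~\ref{prop:red}, it is isomorphic to $M$
if $\chi(\varpi_\F)=1$ and is zero if not. Apply Proposition~\ref{prop:traces}\,a) and
\eqref{eq:parity}.
\end{proof}

\subsection{Case where the extension $\K/\F$ is ramified.}

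\begin{theo}\label{th:ram}
The space $\Hom_H(\pi_\chi,\C)$ has dimension $1$ if $n$ is even, $\chi|_{\F^\times}=1$,
$\ochi|_{l_0^\times}=1$ and $\chi(\varpi_\K)\ochi(\eta)=-1$. Otherwise it is zero.
\end{theo}

\begin{proof}
By Lemma~\ref{lem:stable} and Proposition~\ref{prop:red}, the space is isomorphic to the
$\chi(\varpi_\K)^{-1}$-eigenspace of $s_{-1}$ on $M$. By Proposition~\ref{prop:traces}\,b) and
\eqref{eq:parity}, this eigenspace is a line if $n$ is even, $\ochi|_{l_0^\times}=1$ and
$-\ochi(\eta)=\chi(\varpi_\K)^{-1}$, and is zero otherwise. Squaring the last equality gives
$\chi(\varpi_\F)=1$, so these conditions imply $\chi|_{\F^\times}=1$.
\end{proof}

\section{Conclusion.}\label{sec:concl}

Theorems~\ref{th:SZ}, \ref{th:unr} and \ref{th:ram} prove the criteria and the multiplicity one
statement of the introduction. They differ from those of \cite{Con} only in the wording of one
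condition.

\begin{rmq}
Let $\K/\F$ be unramified and $n$ odd. Regard $k_\D$ as a subfield of $l$, and let $\varphi$
generate $\Gal(l/k_\D)$. In place of $\ochi|_{l_0^\times}=1$, the paper \cite{Con} requires that
$\ochi^{-1}\circ\alpha=\ochi\circ\varphi$ for some $\alpha\in\Gal(l/k)$. The two conditions are
equivalent. The group $\Gal(l/k_\D)$ is cyclic of order $2m$, and $\Gal(l/k)$ is its subgroup of
odd order $m$. The condition of \cite{Con} says that $\ochi\circ\beta=\ochi^{-1}$ for some $\beta$
in the non-trivial coset. Then $\beta^2$ fixes $\ochi$, so $\beta^2=1$ by regularity, and $\beta$
is the involution $\iota$ of $l$. Conversely $\iota$ does lie in the non-trivial coset. Finally,
$\ochi\circ\iota=\ochi^{-1}$ means that $\ochi$ is trivial on the group of norms
$t\,\iota(t)$, which is $l_0^\times$.
\end{rmq}

\begin{theo}
Let $\rho$ be a cuspidal representation of level $0$ of $\GL_n(\K)$. Then
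\[
\dim\Hom_{\GL_n(\F)}(\rho,\C)=\dim\Hom_{\GL_m(\D)}(JL(\rho),\C)\leq1 .
\]
In particular, the $\GL_n(\F)$-distinction of $\rho$ is equivalent to the $\GL_m(\D)$-distinction
of $JL(\rho)$.
\end{theo}

\begin{proof}
By Theorem~\ref{th:SZ}, $\rho\simeq\rho_\chi$ and $JL(\rho)\simeq\pi_\chi$ for the same $\chi$.
Apply Theorem~\ref{th:unr} or Theorem~\ref{th:ram}, once to ${\rm M}_n(\F)$ and once to
${\rm M}_m(\D)$. The answer depends only on $\K/\F$, $n$ and $\chi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bad} A. I. Badulescu, \emph{Correspondance de Jacquet-Langlands pour les corps locaux de
caractéristique non nulle}, Ann. Sci. École Norm. Sup. (4) 35 (2002), 695--747.

\bibitem{BP} R. Beuzart-Plessis, \emph{On distinguished square-integrable representations for
Galois pairs and a conjecture of Prasad}, Invent. Math. 214 (2018), 437--521.

\bibitem{Con} C. Coniglio-Guilloton, \emph{Correspondance de Jacquet-Langlands et distinction: cas
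des représentations cuspidales de niveau $0$}, Bull. Soc. Math. France 144 (2016), 163--216;
arXiv:1309.0353.

\bibitem{DKV} P. Deligne, D. Kazhdan and M.-F. Vignéras, \emph{Représentations des algèbres
centrales simples $p$-adiques}, in Représentations des groupes réductifs sur un corps local,
Hermann, 1984, 33--117.

\bibitem{GH} O. Gorodetsky and Z. Hazan, \emph{On certain degenerate Whittaker models for cuspidal
representations of $\GL_{k\cdot n}(\F_q)$}, arXiv:1707.07308.

\bibitem{Gow} R. Gow, \emph{Two multiplicity-free permutation representations of the general linear
group $\GL(n,q^2)$}, Math. Z. 188 (1984), 45--54.

\bibitem{Green} J. A. Green, \emph{The characters of the finite general linear groups}, Trans.
Amer. Math. Soc. 80 (1955), 402--447.

\bibitem{GR} D. Grinberg and V. Reiner, \emph{Hopf algebras in combinatorics}, arXiv:1409.8356.

\bibitem{Hakim} J. Hakim, \emph{Distinguished $p$-adic representations}, Duke Math. J. 62 (1991),
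1--22.

\bibitem{HM1} J. Hakim and F. Murnaghan, \emph{Two types of distinguished supercuspidal
representations}, Int. Math. Res. Not. 2002, no. 35, 1857--1889.

\bibitem{HM2} J. Hakim and F. Murnaghan, \emph{Distinguished tame supercuspidal representations},
Int. Math. Res. Pap. 2008, no. 2.

\bibitem{Lus} G. Lusztig, \emph{Symmetric spaces over a finite field}, in The Grothendieck
Festschrift III, Birkhäuser, 1990, 57--81.

\bibitem{P92} D. Prasad, \emph{Invariant forms for representations of $\GL_2$ over a local field},
Amer. J. Math. 114 (1992), 1317--1363.

\bibitem{P99} D. Prasad, \emph{Distinguished representations for quadratic extensions}, Compositio
Math. 119 (1999), 335--345.

\bibitem{P00} D. Prasad, \emph{The space of degenerate Whittaker models for general linear groups
over a finite field}, Int. Math. Res. Not. 2000, no. 11, 579--595.

\bibitem{P20} D. Prasad, \emph{Multiplicities under basechange: finite field case},
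arXiv:1909.01850.

\bibitem{PY} G. Prasad and J.-K. Yu, \emph{On finite group actions on reductive groups and
buildings}, Invent. Math. 147 (2002), 545--560.

\bibitem{Reiner} I. Reiner, \emph{Maximal orders}, Academic Press, 1975.

\bibitem{Sec} V. Sécherre, \emph{Supercuspidal representations of $\GL_n(F)$ distinguished by a
Galois involution}, Algebra Number Theory 13 (2019), 1677--1733.

\bibitem{SZ1} A. Silberger and E.-W. Zink, \emph{Weak explicit matching for level zero discrete
series of unit groups of $p$-adic simple algebras}, Canad. J. Math. 55 (2003), 353--378.

\bibitem{SZ2} A. Silberger and E.-W. Zink, \emph{An explicit matching theorem for level zero
discrete series of unit groups of $p$-adic simple algebras}, J. Reine Angew. Math. 585 (2005),
173--235.

\end{thebibliography}

\end{document}
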